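\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{II}}

\title{Curvature and Exponential Multiplicity of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix the preferences and the aggregate resources $r$ of a smooth exchange economy.
The equilibrium manifold $E(r)$ is known to be flat exactly when equilibrium is
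unique for every distribution of $r$. We prove that its curvature gives an
exponential lower bound for the number of equilibria. Along the directions that
keep prices and incomes fixed, the Ricci tensor of $E(r)$ has rank $k^2$, where
$k$ is the dimension of the affine span of the consumers' income effects. First,
for every preference profile and at every point where $k\geq1$, either some
economy has a continuum of equilibria or an open set of economies has at least
$2^{k/40}/(2\sqrt k)$ regular equilibria. Exponential growth is the correct
order. Second, for an open and dense set of preferences, an open set of economies
has a number of equilibria that is exponential in the smaller of the numbers of
commodities and consumers. The bound of Ghiglino and Tvede \cite{GhiglinoTvede1997}
is linear. The main step is a theorem of differential geometry: every smooth map
from an open subset of $\R^k$ to $\R^k$ agrees with some affine map at
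exponentially many points.
\end{abstract}

\section{Introduction}

Debreu \cite{Debreu1970} showed that almost every smooth exchange economy has
finitely many equilibria. Balasko \cite{Balasko1988} placed this result in a
geometric setting. Once preferences and aggregate resources $r$ are fixed, the
equilibria of all economies form a single manifold $E(r)$, and the equilibria of
one economy are a fibre of its projection to the space of endowments. It is then
natural to ask what the shape of $E(r)$ says about the size of these fibres.

Most work on the number of equilibria seeks conditions under which it equals one;
see the surveys \cite{Kehoe1998,TodaWalsh2024}. In the other direction, suitable
preferences generate an essentially arbitrary set of equilibrium prices
\cite{Debreu1974,MasColell1977}, and Gauthier, Kehoe and Quintin
\cite{GauthierKehoeQuintin2022} give a method for building explicit economies with
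many equilibria, starting from one with four goods and fifteen equilibria. In those
results the preferences are chosen in order to produce multiplicity. Here the
preferences are given, and we ask how many equilibria can be produced by
redistribution alone.

Two answers are available. The first holds for all preferences. By a theorem of
Balasko \cite{Balasko1980}, \cite[Theorem 7.3.9]{Balasko1988}, equilibrium is unique
for every distribution of $r$ only if the equilibrium price is constant. Loi and
Matta \cite{LoiMatta2026}, completing \cite{LoiMatta2018,LoiMattaUccheddu2023},
proved that this happens exactly when $E(r)$ is flat in the induced Euclidean
metric. Thus nonzero curvature produces an economy with more than one equilibrium.
The second answer holds for generic preferences. With $L$ commodities and $M$
consumers, Ghiglino and Tvede \cite{GhiglinoTvede1997} found an open set of
economies with at least $L-1+\min\{L,M\}$ equilibria, or one fewer when
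$L+\min\{L,M\}$ is odd. We know of no better general bound.

Our first aim is to turn the curvature--uniqueness theorem into a count. We attach
to each point of $E(r)$ an integer $k$, the \emph{curvature rank}. Its square is the
rank of the Ricci tensor on the directions that keep prices and incomes fixed. It is
also the dimension of the affine span of the consumers' marginal propensities to
consume, so it measures the failure of Gorman's condition of parallel Engel curves
\cite{Gorman1953}. It vanishes identically exactly when $E(r)$ is flat. We prove,
without any genericity or analyticity assumption, that curvature rank $k\geq1$ at a
single point forces either a continuum of equilibria or an open set of economies
with at least
\begin{equation}\label{eq:nu}
\nu(k)=\frac{2^{k/40}}{2\sqrt k}
\end{equation}
regular equilibria. Hence, if no economy has more than $N$ equilibria, the income
effects of all consumers lie, at every Pareto optimum, in an affine space of
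dimension $O(\log N)$. The result is local: the same alternative holds near every
equilibrium at which the Jacobian of excess demand has corank $k$. It therefore
applies to strictly positive endowments when substitution effects are weak.

Our second aim is to treat generic preferences and to identify the order of growth.
For an open and dense set of profiles, we obtain an open set of economies with at
least $2^{k/17}/(2\sqrt k)$ regular equilibria, where $k=\min\{L,M\}-1$. Together
with an elementary bound for moderate $k$, this exceeds the bound of
\cite{GhiglinoTvede1997} whenever $L=M\geq22$. Conversely, there are preferences of
curvature rank $k$ for which no economy has more than $2^k$ equilibria. The
multiplicity forced by curvature rank $k$ is therefore $2^{\Theta(k)}$. We do not
determine the best base: $\nu(k)$ is informative only when $k$ is in the hundreds,
and the bound of \cite{GhiglinoTvede1997} remains the better one when
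$\min\{L,M\}$ is small.

The proofs reduce the problem to intersecting the graph of a smooth map
$f:\R^k\to\R^k$ with graphs of affine maps. Since $f$ is arbitrary, its second
derivative may be degenerate everywhere. We show that strong degeneracy forces $f$
to be affine along a curve, by adapting the reflexivity argument of projective
duality (see \cite{GriffithsHarris1979}). Otherwise the second derivative has large
slice rank, a notion due to Tao \cite{SawinTao2016}, and can be put in a balanced
position. This step is a real symmetric version of Derksen's results on the
$G$-stable rank \cite{Derksen2022}, in the spirit of Kempf and Ness
\cite{KempfNess1979}; Gressman \cite{Gressman2019} used related ideas to measure the
curvature of submanifolds. In the balanced position, the formula of Edelman and
Kostlan \cite{EdelmanKostlan1995} shows that a random affine map has exponentially
many intersections on average. Such formulas have been used to count the equilibria
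of random games and dynamical systems \cite{McLennan2005,FyodorovKhoruzhenko2016}.
Here the nonlinear part is given, and randomness serves only to prove existence.
For other lower bounds on the fibres of smooth maps, see Gromov \cite{Gromov2010}.

Section~\ref{sec:setup} defines the curvature rank and reduces the equilibrium
equations to $k$ variables. Sections~\ref{sec:tangency} and~\ref{sec:counting} prove
the tangency lemma and the counting lemma. Section~\ref{sec:main} combines them into
the main theorem. Section~\ref{sec:generic} deals with generic preferences and with
upper bounds.

\section{The curvature rank of the equilibrium manifold}\label{sec:setup}

There are $L\geq2$ commodities and $M\geq2$ consumers, and we put $q=L-1$ and
$n=M-1$. Consumer $i$ has an open convex consumption set $X_i\subseteq\R^L$ and a
$C^\infty$ utility function $u_i$, with $Du_i\gg0$ and $D^2u_i$ negative definite on
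$\Ker Du_i$. This covers the usual cases $X_i=\R^L$ and $X_i=\R^L_{++}$. No boundary
condition is needed. Prices are written $P=(p,1)$, with $p\in\R^q_{++}$. The demand
$x_i(p,w_i)$ is defined on an open set of price--income pairs, where it is the
unique solution of the first-order conditions and is smooth. A bar denotes the first
$q$ coordinates of a vector in $\R^L$. The income effect and the Slutsky matrix of
consumer $i$ are
\[
m_i=\frac{\partial\bar x_i}{\partial w_i},\qquad
S_i=\frac{\partial\bar x_i}{\partial p}+m_i\bar x_i^{T},
\]
and the $q\times q$ matrix $S_i$ is negative definite.

An economy is a point of $\Omega(r)=\{\omega\in(\R^L)^M:\sum_i\omega_i=r\}$. As in
\cite{Balasko1988,LoiMatta2026}, endowments are not restricted in sign; we return to
this in Corollary~\ref{cor:positive}. We identify $\omega$ with $(\alpha,z)$, where
the $n\times q$ matrix $\alpha$ has rows $\bar\omega_1,\ldots,\bar\omega_n$ and
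$z\in\R^n$ lists the last coordinates of $\omega_1,\ldots,\omega_n$. For
$w=(w_1,\ldots,w_n)$, set
\[
\Phi(p,w)=\sum_{i=1}^n\bar x_i(p,w_i)
+\bar x_M\Bigl(p,P\cdot r-\sum_{i=1}^nw_i\Bigr)-\bar r .
\]
By Walras' law, $B(r)=\Phi^{-1}(0)$ is the set of price--income equilibria. Its
points correspond to the Pareto optimal allocations of $r$, and we assume throughout
that it is not empty. At a point of $B(r)$, let
\[
S=\sum_{i=1}^MS_i,\qquad \Delta=(m_1-m_M,\ldots,m_n-m_M),
\]
and let $\bar x$ be the $n\times q$ matrix with rows $\bar x_1,\ldots,\bar x_n$.
Using market clearing, we get
\begin{equation}\label{eq:dPhi}
d\Phi=S\,dp+\Delta\,(dw-\bar x\,dp).
\end{equation}
As $S$ is invertible, $B(r)$ is a manifold of dimension $n$. If
$t\mapsto(p(t),w(t))$ is a local parametrization of it, then
\[
F(t,\alpha)=\bigl(p(t),\ \alpha,\ w(t)-\alpha p(t)\bigr)
\]
parametrizes the equilibrium manifold $E(r)$, to which we give the induced Euclidean
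metric. The affine subspace obtained by fixing $t$ is called the \emph{ruling} over
that point of $B(r)$.

The equilibrium prices of $\omega=(\alpha,z)$ are the zeros of the excess demand
$\zeta(p)=\Phi(p,\alpha p+z)$. They correspond one-to-one to the zeros on $B(r)$ of
\[
G_\omega(p,w)=w-\alpha p-z .
\]
At an equilibrium, \eqref{eq:dPhi} gives
\begin{equation}\label{eq:jacobian}
D\zeta=S-\Delta Z,
\end{equation}
where $Z=\bar x-\alpha$ is the matrix of net trades. The projection $dp$ maps the
kernel of $dG_\omega$ on the tangent space of $B(r)$ isomorphically onto
$\Ker D\zeta$. The dimension of these kernels is the \emph{corank} of the
equilibrium. An equilibrium is \emph{regular} if its corank is zero.

\begin{lemma}\label{lem:rank}
Fix a point of $B(r)$ and let $k=\rank Dp(t)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k$ is the dimension of the affine span of $m_1,\ldots,m_M$.
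\item At every point of the ruling, the restriction of the Ricci tensor of $E(r)$ to
the ruling is negative semidefinite of rank $k^2$.
\item $k$ is the largest corank of an equilibrium in the ruling. It is attained at
the net trades $Z=\Delta^+S$, where $\Delta^+$ is the Moore--Penrose inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dPhi}, $\tau=dw-\bar x\,dp$ is a system of linear coordinates on the
tangent space of $B(r)$, and $dp=-S^{-1}\Delta\tau$. Hence $k=\rank\Delta$, which
is (i).

For (ii) we use the computation behind the tangential lemma of \cite{LoiMatta2026}.
The vectors tangent to the ruling are $X_\xi=(0,\xi,-\xi p)$, with $\xi$ an
$n\times q$ matrix. The second fundamental form $\II$ vanishes on pairs of such
vectors. For an orthonormal tangent frame $(e_A)$, the Gauss equation therefore gives
\[
\Ric(X_\xi,X_\xi)=-\sum_A\|\II(X_\xi,e_A)\|^2 .
\]
This is zero exactly when, for every $v\in\R^n$, the derivative
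$(0,0,-\xi\,Dp\,v)$ of $X_\xi$ in the direction $v$ is tangent to $E(r)$. Comparing
the three blocks of coordinates shows that $(0,0,y)$ is tangent if and only if
$y\in Dw(\Ker Dp)$. This space has dimension $n-k$, because $(Dp,Dw)$ is injective.
The null space of the restricted form is thus
$\{\xi:\xi(\im Dp)\subseteq Dw(\Ker Dp)\}$, which has codimension $k^2$.

Finally, \eqref{eq:jacobian} shows that $\Ker D\zeta\subseteq S^{-1}(\im\Delta)$.
Equality holds for $Z=\Delta^+S$, since $\Delta\Delta^+$ is the orthogonal
projection onto $\im\Delta$.
\end{proof}

We call $k$ the \emph{curvature rank} at the given point. If it vanishes identically,
then $E(r)$ is locally an affine space. By (ii), it follows that $E(r)$ is flat if
and only if its curvature rank is zero everywhere, which is the flatness theorem of
\cite{LoiMatta2026}.

Near an equilibrium of corank $k$, redistribution changes $k$ of the equations by an
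arbitrary affine map.

\begin{lemma}\label{lem:reduction}
Let $(p^0,\omega^0)$ be an equilibrium of corank $k\geq1$, lying over $b^0\in B(r)$.
There are a neighbourhood $U$ of $0$ in $\R^k$, an embedding $\gamma:U\to B(r)$ with
$\gamma(0)=b^0$, and a smooth map $f:U\to\R^k$ with $f(0)=0$ and $Df(0)=0$, with the
following property. To each affine map $\ell:\R^k\to\R^k$ there corresponds an
economy $\omega(\ell)$, depending continuously on $\ell$ and with
$\omega(0)=\omega^0$, such that $\gamma(s)$ is an equilibrium of $\omega(\ell)$ if
and only if $f(s)=\ell(s)$. This equilibrium is regular if and only if
$D(f-\ell)(s)$ is invertible.
\end{lemma}

\begin{proof}
Choose an invertible $n\times n$ matrix $C$ such that $CG_{\omega^0}=(G',G'')$, where
$G':B(r)\to\R^k$ has zero differential at $b^0$ and $G'':B(r)\to\R^{n-k}$ is a
submersion at $b^0$. Near $b^0$, the set $B'=\{G''=0\}$ is a manifold of dimension
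$k$, whose tangent space at $b^0$ is the kernel of $dG_{\omega^0}$. Since $dp$ is
injective on that kernel, there is a $k\times q$ matrix $\Lambda$ such that
$s=\Lambda(p-p^0)$ is a chart of $B'$ near $b^0$. Let $\gamma$ be its inverse, and
put $f=G'\circ\gamma$. The map
\[
G_{\omega^0}-C^{-1}\bigl(\ell(\Lambda(p-p^0)),\,0\bigr)
\]
has the form $w-\alpha p-z$. It is therefore $G_\omega$ for a unique economy
$\omega=\omega(\ell)$. After multiplication by $C$, its last $n-k$ components are
$G''$, which cuts out $B'$ transversally, and its first $k$ components restrict on
$B'$ to $f-\ell$. Both assertions follow.
\end{proof}

\section{The tangency lemma}\label{sec:tangency}

For a homogeneous quadratic map $Q:\R^k\to\R^k$, define its \emph{symmetric slice
rank} by
\[
\sigma(Q)=\min\bigl\{\codim V+\codim Y:\ y\cdot Q(v)=0
\text{ for all }v\in V,\ y\in Y\bigr\},
\]
where $V$ and $Y$ range over the linear subspaces of $\R^k$. Clearly
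$0\leq\sigma(Q)\leq k$. If $U\subseteq\R^k$ is open and $f:U\to\R^k$ is smooth, we
write
\[
\ell_s(\cdot)=f(s)+Df(s)(\,\cdot\,-s),\qquad Q_s(v)=\tfrac12D^2f(s)(v,v)
\]
for the tangent affine map and the quadratic term of $f$ at $s$. By an \emph{arc} we
mean a smoothly embedded open interval.

\begin{lemma}[Tangency lemma]\label{lem:tangency}
Suppose that $U$ is not empty and that $\sigma(Q_s)<k/2$ for all $s\in U$. Then
there are a point $s_1\in U$ and arbitrarily small vectors $e\in\R^k$ such that
$f=\ell_{s_1}+e$ along some arc in $U$.
\end{lemma}

\begin{proof}
First, we select a smooth family of degenerate Hessians. A quadratic form that
vanishes on a subspace of codimension $a$ has rank at most $2a$, and $a+d<k/2$
implies $k-2a\geq2d+1$. Hence each $Q_s$ belongs to one of the sets $\Sigma_d$,
$0\leq d<k/2$, defined as follows: $Q\in\Sigma_d$ if there is a subspace $Y$ of
codimension $d$ such that the form $y\cdot Q$ has corank at least $2d+1$ for every
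$y\in Y$.

We use two standard facts of semialgebraic geometry \cite{BochnakCosteRoy1998}: a
semialgebraic family of nonempty sets has a semialgebraic section, and the domain of
a semialgebraic map is a finite union of smooth submanifolds on each of which the map
is smooth. The sets $\Sigma_d$ are semialgebraic. They are therefore covered by
finitely many submanifolds, on each of which a basis of a suitable $Y$ can be chosen
smoothly. The preimages of these submanifolds under $s\mapsto Q_s$ are locally closed
and cover $U$, so one of them has an interior point. After replacing $U$ by an open
subset, we obtain an integer $d$ and a smooth family of subspaces $Y_s$ of
codimension $d$ such that
\begin{equation}\label{eq:corank}
\dim\Ker\bigl(y\cdot D^2f(s)\bigr)\geq2d+1\qquad(s\in U,\ y\in Y_s).
\end{equation}

Second, we find a large set of tangency. The set
$\mathcal Z=\{(s,y):s\in U,\ y\in Y_s\}$ is a submanifold of codimension $d$ in
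$U\times\R^k$. Define
\[
\Psi(s,y)=(y,\mathbf a,\beta),\qquad \mathbf a=Df(s)^Ty,\qquad
\beta=y\cdot f(s)-\mathbf a\cdot s .
\]
If $v$ lies in the kernel in \eqref{eq:corank}, then $d\Psi(v,0)=0$. Hence the
differential of $\Psi|_{\mathcal Z}$ has a kernel of dimension at least $d+1$ at
every point. Choose $(s_1,y_1)\in\mathcal Z$ at which its rank is largest. By the
constant rank theorem, the fibre of $\Psi|_{\mathcal Z}$ through this point is
locally $\mathcal C\times\{y_1\}$, where $\mathcal C\subseteq U$ is a submanifold of
dimension at least $d+1$. Moreover, $d\Psi(T\mathcal Z)$ is one and the same
subspace $\mathcal T\subseteq\R^{2k+1}$ at all points of this local fibre.

Third, we differentiate the identity $y\cdot f(s)-\mathbf a\cdot s-\beta=0$ along
$\mathcal Z$. The terms in $ds$ cancel, because $\mathbf a=Df(s)^Ty$. We obtain
\begin{equation}\label{eq:reflexive}
y'\cdot f(s)=\mathbf a'\cdot s+\beta'
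\qquad\text{for all }s\in\mathcal C\text{ and }(y',\mathbf a',\beta')\in\mathcal T.
\end{equation}
For $y'\in Y_{s_1}$, the vector $(0,y')$ is tangent to $\mathcal Z$ at $(s_1,y_1)$.
Since $\Psi$ is linear in $y$, its image is $\Psi(s_1,y')$, which thus belongs to
$\mathcal T$. For this element of $\mathcal T$, \eqref{eq:reflexive} reads
\[
y'\cdot\bigl(f(s)-\ell_{s_1}(s)\bigr)=0\qquad(s\in\mathcal C).
\]
So $f-\ell_{s_1}$ maps $\mathcal C$ into $Y_{s_1}^\perp$, whose dimension $d$ is
smaller than that of $\mathcal C$. Apply the constant rank theorem to this map in an
arbitrarily small neighbourhood of $s_1$ in $\mathcal C$. It gives an arc on which
$f-\ell_{s_1}$ equals a constant $e$. As $f-\ell_{s_1}$ vanishes at $s_1$, this
constant can be made as small as we wish.
\end{proof}

\section{The counting lemma}\label{sec:counting}

For a quadratic map $Q:\R^k\to\R^k$, let $N(Q)$ be the largest number of
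nondegenerate real zeros of $Q-\ell$, as $\ell$ ranges over the affine maps. Neither
$N(Q)$ nor $\sigma(Q)$ changes under invertible linear changes of coordinates in the
source and in the target. We write $Q(v)=(v^TQ_1v,\ldots,v^TQ_kv)$ with symmetric
matrices $Q_i$, and put $\|Q\|^2=\sum_i\tr Q_i^2$.

The next lemma provides good coordinates. It adapts
\cite[Theorem 5.2]{Derksen2022} and the comparison with slice rank in that paper; we
prove the version we need.

\begin{lemma}\label{lem:scaling}
Let $0<\rho<\sigma(Q)$. After linear changes of coordinates in the source and in the
target,
\begin{equation}\label{eq:balanced}
\|Q\|^2=\rho,\qquad \sum_iQ_i^2\preceq I,\qquad W:=(\tr Q_iQ_j)_{i,j}\preceq I .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(Q)$. For invertible matrices $H,J$ of operator norm at most one,
let
\[
Q^{H,J}(v)=JQ(Hv),\qquad \delta(H,J)=(\det H)^4(\det J)^2,\qquad
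\Theta(H,J)=\|Q^{H,J}\|^2\,\delta(H,J)^{-1/\rho}.
\]
We claim that $\Theta$ attains its minimum. Let $h_1\leq\cdots\leq h_k\leq1$ and
$h'_1\leq\cdots\leq h'_k\leq1$ be the singular values of $H$ and $J$. The singular
value decompositions give orthonormal bases $(v_a)$ and $(y_i)$ such that
\[
\|Q^{H,J}\|^2=\sum_{i,a,b}(h'_ih_ah_b)^2\,T_{iab}^2,\qquad
T_{iab}=y_i\cdot Q(v_a,v_b),
\]
where $Q(\cdot,\cdot)$ is the symmetric bilinear map associated with $Q$. Let
$a_0,d_0\geq0$ satisfy $a_0+d_0=\sigma-1$. By the definition of $\sigma$, the sum of
$T_{iab}^2$ over $a,b>a_0$ and $i>d_0$ is positive. By compactness of the orthogonal
group, it is at least a constant $c_0>0$ that depends only on $Q$. Hence
\[
\|Q^{H,J}\|^2\geq c_0\,h_{a_0+1}^4\,(h'_{d_0+1})^2 .
\]
Multiplying over $a_0=0,\ldots,\sigma-1$, and using that all singular values are at
most one, we get $\|Q^{H,J}\|^2\geq c_0\,\delta^{1/\sigma}$. Thus
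$\Theta\geq c_0\,\delta^{1/\sigma-1/\rho}$, which tends to infinity as $\delta\to0$.
The sublevel sets of $\Theta$ are therefore compact, and the claim follows.

Let $(H,J)$ be a minimizer, and rename $Q^{H,J}$ as $Q$. For a unit vector $v$ and
small $\varepsilon\geq0$, the pairs $(H(I-\varepsilon vv^T),J)$ and
$(H,(I-\varepsilon vv^T)J)$ are admissible. The derivatives of $\log\Theta$ along
them at $\varepsilon=0$ are nonnegative:
\[
-\frac{4\,v^T(\sum_iQ_i^2)v}{\|Q\|^2}+\frac4\rho\geq0,\qquad
-\frac{2\,v^TWv}{\|Q\|^2}+\frac2\rho\geq0 .
\]
Multiplying $Q$ by the scalar that makes $\|Q\|^2=\rho$ gives \eqref{eq:balanced}.
\end{proof}

We shall use the following form of the formula of Edelman and Kostlan
\cite[Theorem 7.1]{EdelmanKostlan1995}. Let $\varphi:\R^k\to\R^m\setminus\{0\}$ be
smooth, and let $\Xi$ be a $k\times m$ matrix of independent standard Gaussian
variables. Then the expected number of zeros of $\Xi\varphi$ is
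\begin{equation}\label{eq:EK}
\frac{\Gamma(\frac{k+1}2)}{\pi^{(k+1)/2}}\int_{\R^k}
\frac{|\varphi\wedge\partial_1\varphi\wedge\cdots\wedge\partial_k\varphi|}
{|\varphi|^{k+1}}\,dv .
\end{equation}
The integrand is the volume element induced by the map $\varphi/|\varphi|$ into the
unit sphere.

\begin{lemma}[Counting lemma]\label{lem:counting}
For $0<\rho<\sigma(Q)$ and $\theta>0$,
\begin{equation}\label{eq:count}
N(Q)\geq\frac1{\sqrt{ek}}\,(1+12\theta)^{\rho/6}
\Bigl(1+\frac{2\theta\rho}{k}\Bigr)^{-(k+1)/2}.
\end{equation}
In particular, $N(Q)\geq\nu(k)$ if $\sigma(Q)\geq k/2$, and
$N(Q)\geq2^{k/17}/(2\sqrt k)$ if $\sigma(Q)=k$.
\end{lemma}

\begin{proof}
We may assume \eqref{eq:balanced}. Put
\[
\psi_i(v)=\sqrt\theta\,(v^TQ_iv-\tr Q_i),\qquad
\varphi(v)=(1,v,\psi(v))\in\R^{2k+1}.
\]
Almost surely, the last $k$ columns of $\Xi$ are independent. By Sard's theorem,
applied to the first column, all zeros of $\Xi\varphi$ are almost surely
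nondegenerate. These zeros are then the nondegenerate zeros of $Q-\ell$ for an affine
map $\ell$. Hence $N(Q)$ is at least the number \eqref{eq:EK}.

Let $X=D\psi^TD\psi$. The first coordinate of $\varphi$ is one and that of each
$\partial_a\varphi$ is zero. So $\varphi$ has distance at least one from the span of
its partial derivatives, and
\[
|\varphi\wedge\partial_1\varphi\wedge\cdots\wedge\partial_k\varphi|
\geq\det(I+X)^{1/2}.
\]
Let $g$ be a standard Gaussian vector in $\R^k$. For a positive function $h$,
Jensen's inequality gives $\log\int h\geq\E\log h(g)+\frac k2\log(2\pi e)$. Also
$\E|\psi(g)|^2=2\theta\rho$, so that
$\E\log|\varphi(g)|^2\leq\log(1+k+2\theta\rho)$. With $X$ evaluated at $g$, it
follows that
\begin{equation}\label{eq:jensen}
\log N(Q)\geq\frac12\,\E\log\det(I+X)
-\frac{k+1}2\log\Bigl(1+\frac{2\theta\rho}{k+1}\Bigr)+c_k,
\end{equation}
where
\[
c_k=\log\Gamma\Bigl(\frac{k+1}2\Bigr)+\frac k2\log(2\pi e)
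-\frac{k+1}2\log\bigl(\pi(k+1)\bigr).
\]
Stirling's inequality $\Gamma(x)\geq\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ gives
$c_k\geq-\frac12\log\frac{e(k+1)}2\geq-\frac12\log(ek)$.

It remains to bound the determinant. The rows of $D\psi(g)$ are
$2\sqrt\theta\,(Q_ig)^T$, so $\E\tr X=4\theta\rho$. For any square matrix $A$,
\[
\E(g^TAg)^2=(\tr A)^2+\tr A^2+\tr A^TA\leq(\tr A)^2+2\tr A^TA .
\]
Take $A=Q_iQ_j$. The matrices $W$ and $\sum_iQ_i^2$ are positive semidefinite, are
bounded by $I$ and have trace $\rho$. Therefore
\[
\E\tr X^2=16\theta^2\sum_{i,j}\E(g^TQ_iQ_jg)^2
\leq16\theta^2\Bigl(\tr W^2+2\tr\bigl(\textstyle\sum_iQ_i^2\bigr)^2\Bigr)
\leq48\theta^2\rho .
\]
If $\lambda_1,\ldots,\lambda_k$ are the eigenvalues of $X$ and $0\leq\tau\leq1$, the
Cauchy--Schwarz inequality yields
\[
\E\sum_a\frac{\lambda_a}{1+\tau\lambda_a}
\geq\frac{(\E\tr X)^2}{\E\tr X+\tau\,\E\tr X^2}
\geq\frac{4\theta\rho}{1+12\theta\tau}.
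\]
Integrating over $\tau\in[0,1]$, we obtain
$\E\log\det(I+X)\geq\frac\rho3\log(1+12\theta)$. Substitution in \eqref{eq:jensen}
proves \eqref{eq:count}.

If $\sigma(Q)\geq k/2$, take $\theta=1/10$ and let $\rho\uparrow k/2$. The bound
becomes $(1.1\,ek)^{-1/2}(2.2/1.1^6)^{k/12}$, and it is enough to note that
$1.1\,e<4$ and $2.2/1.1^6>1.24>2^{12/40}$. If $\sigma(Q)=k$, take $\theta=1/8$ and
let $\rho\uparrow k$. The bound becomes $(1.25\,ek)^{-1/2}\,1.28^{k/6}$, where
$1.25\,e<4$ and $1.28>2^{6/17}$.
\end{proof}

\begin{remark}
The source of the exponential can be seen for small $\theta$. To first order, the
volume element in \eqref{eq:jensen} gains $\frac12\E\|D\psi\|^2=2\theta\rho$, while
the normalization of $\varphi$ loses $\frac12\E|\psi|^2=\theta\rho$. The gain is
twice the loss because $\psi$ consists of Hermite polynomials of degree two. The
balanced position keeps this comparison valid for values of $\theta$ that do not
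shrink with $k$.
\end{remark}

\section{Curvature and the number of equilibria}\label{sec:main}

The tangency lemma and the counting lemma have complementary hypotheses. Together
they give a statement about all smooth maps.

\begin{theorem}\label{thm:affine}
Let $U\subseteq\R^k$ be open, let $f:U\to\R^k$ be smooth, and let $\mathcal A$ be an
open neighbourhood of $\ell_{s_0}$, for some $s_0\in U$, in the space of affine maps.
Then there is $\ell\in\mathcal A$ such that $f-\ell$ either vanishes along an arc or
has at least $\nu(k)$ nondegenerate zeros. There is also $\ell\in\mathcal A$ such
that $f-\ell$ has at least $N(Q_{s_0})$ nondegenerate zeros.
\end{theorem}

\begin{proof}
Shrink $U$ around $s_0$ so that $\ell_s\in\mathcal A$ for all $s\in U$. Fix $s\in U$,
and choose $A,c$ such that $Q_s(v)=Av+c$ has $N(Q_s)$ nondegenerate solutions. As
$\varepsilon\to0$, the maps
\[
v\longmapsto\varepsilon^{-2}\,(f-\ell_s)(s+\varepsilon v)
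\]
converge to $Q_s$ in the $C^1$ topology on compact sets, and nondegenerate solutions
persist. Hence, for small $\varepsilon>0$, the affine map
\[
\ell=\ell_s+\varepsilon A(\,\cdot\,-s)+\varepsilon^2c
\]
lies in $\mathcal A$, and $f-\ell$ has at least $N(Q_s)$ nondegenerate zeros. Taking
$s=s_0$ proves the last assertion.

If $\sigma(Q_s)\geq k/2$ for some $s\in U$, then $N(Q_s)\geq\nu(k)$ by
Lemma~\ref{lem:counting}. Otherwise Lemma~\ref{lem:tangency} provides an element
$\ell_{s_1}+e$ of $\mathcal A$ that agrees with $f$ along an arc.
\end{proof}

Our main result on equilibria follows.

\begin{theorem}\label{thm:main}
Let the preferences be arbitrary. Let $(p^0,\omega^0)$ be an equilibrium of corank
$k\geq1$, and let $\mathcal U$ be an open neighbourhood of it in $E(r)$. Then at
least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item some economy has a continuum of equilibria in $\mathcal U$;
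\item every economy in some nonempty open subset of $\Omega(r)$ has at least
$2^{k/40}/(2\sqrt k)$ regular equilibria in $\mathcal U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\gamma$, $f$ and $\omega(\ell)$ from Lemma~\ref{lem:reduction}. The tangent
affine map of $f$ at $0$ is zero. Choose open neighbourhoods $U$ of $0$ and
$\mathcal A$ of the zero map so small that, whenever $s\in U$, $\ell\in\mathcal A$
and $f(s)=\ell(s)$, the corresponding equilibrium of $\omega(\ell)$ lies in
$\mathcal U$. Distinct values of $s=\Lambda(p-p^0)$ give distinct prices. Now apply
Theorem~\ref{thm:affine}. An arc of zeros gives (a). Nondegenerate zeros give regular
equilibria of $\omega(\ell)$. By the implicit function theorem they persist for all
nearby economies, which gives (b).
\end{proof}

\begin{corollary}\label{cor:curvature}
Suppose that $E(r)$ has curvature rank $k\geq1$ at some point. Then either some
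economy has a continuum of equilibria, or every economy in a nonempty open set has
at least $2^{k/40}/(2\sqrt k)$ regular equilibria.

In particular, if every economy in $\Omega(r)$ has at most $N$ equilibria, then at
every Pareto optimum the income effects $m_1,\ldots,m_M$ lie in an affine space of
dimension at most $80\log_2(10N)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rank}(iii), there is an equilibrium of corank $k$, and
Theorem~\ref{thm:main} applies. Under the second hypothesis, (a) is excluded and so
$\nu(k)\leq N$. Since $\sqrt k\leq5\cdot2^{k/80}$ for all $k$, we have
$2^{k/80}\leq10N$. Lemma~\ref{lem:rank}(i) completes the proof.
\end{proof}

The economies in Corollary~\ref{cor:curvature} may involve negative endowments, as
they may in Balasko's theorem. This cannot be avoided for all preferences, because
gross substitutability gives uniqueness for all positive endowments. However,
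Lemma~\ref{lem:rank}(iii) tells us where to find these economies: their net trades
are arbitrarily close to $\Delta^+S$. At a strictly positive Pareto optimum, their
endowments are therefore positive whenever the substitution matrix $S$ is small
compared with the nonzero singular values of $\Delta$. The CES family illustrates
this.

\begin{corollary}\label{cor:positive}
Fix prices $P\gg0$ and a strictly positive allocation $(x_{ij})$ of $r$ whose vectors
of budget shares have an affine span of dimension $k\geq1$. For $0<\eta<1$, give
consumer $i$ the utility function
\[
u_i(y)=-\sum_{j=1}^LP_j\,x_{ij}^{1/\eta}\,y_j^{1-1/\eta},\qquad y\in\R^L_{++},
\]
whose elasticity of substitution is $\eta$. For all sufficiently small $\eta$, the
alternative of Corollary~\ref{cor:curvature} holds among economies with strictly
positive endowments.
\end{corollary}

\begin{proof}
The prices $P$ support the given allocation for every $\eta$. There,
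\[
m_i=\frac{\bar x_i}{P\cdot x_i},\qquad
S_i=\eta\Bigl(\frac{\bar x_i\bar x_i^T}{P\cdot x_i}
-\diag\bigl(x_{ij}/p_j\bigr)_{j\leq q}\Bigr).
\]
So $\Delta$ has rank $k$ and does not depend on $\eta$, while $S$ is proportional to
$\eta$. The economy with net trades $\Delta^+S$ thus tends to the given allocation as
$\eta\to0$. Apply Theorem~\ref{thm:main} to a neighbourhood $\mathcal U$ in which all
endowments are positive.
\end{proof}

\begin{remark}
Alternative (a) cannot be dropped. If all consumers have Cobb--Douglas preferences,
the curvature rank can be as large as $\min\{L,M\}-1$. But the equilibrium equations
are then linear in $P$, so an economy with two equilibrium prices has a whole segment
of them.
\end{remark}

\section{Generic preferences and the order of growth}\label{sec:generic}

For generic preferences the second alternative holds, with a better bound. Fix $r$
and the consumption sets. Let $\mathcal P$ be the set of utility profiles that
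satisfy the assumptions of Section~\ref{sec:setup}, with the Whitney $C^\infty$
topology. The proof below applies equally to the compact-open $C^\infty$ topology.
It perturbs utilities only on compact sets, so it also respects the usual boundary
conditions.

\begin{theorem}\label{thm:generic}
Let $k=\min\{L,M\}-1$, and let $j$ be the largest integer with $j(j+1)/2\leq k$. For
an open and dense set of profiles in $\mathcal P$, there is a nonempty open set of
economies each of which has at least
\begin{equation}\label{eq:generic}
\max\Bigl\{\frac{2^{k/17}}{2\sqrt k},\ 2^{j}\Bigr\}
\end{equation}
regular equilibria.
\end{theorem}

\begin{proof}
By the implicit function theorem, finitely many regular equilibria persist under
small changes of endowments and of utilities. It is therefore enough to find, for a
dense set of profiles, one economy with the stated number of regular equilibria.
Start with any profile and a point of $B(r)$, with prices $P^0$ and bundles $x_i^0$.
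Each perturbation of $u_i$ below is a small polynomial in $x-x_i^0$, multiplied by a
fixed compactly supported cutoff function equal to one near $x_i^0$. It does not
change $Du_i(x_i^0)$.

First, we make the curvature rank equal to $k$. The full income effect
$\hat m_i=\partial x_i/\partial w_i\in\R^L$ is characterized by
$P^0\cdot\hat m_i=1$ and $D^2u_i\,\hat m_i\in\R P^0$. Let $\hat m_i'$ be close to
$\hat m_i$, with $P^0\cdot\hat m_i'=1$, and put $d_i=D^2u_i\,(\hat m_i-\hat m_i')$.
The small symmetric matrix
\[
d_i(P^0)^T+P^0d_i^T-(d_i\cdot\hat m_i')\,P^0(P^0)^T
\]
sends $\hat m_i'$ to $d_i$. Adding it to $D^2u_i(x_i^0)$ makes $\hat m_i'$ the new
income effect. We can thus give the income effects an affine span of dimension
$\min\{q,n\}=k$. By Lemma~\ref{lem:rank}, there is then an equilibrium
$(p^0,\omega^0)$ of corank $k$ with consumption bundles $x_i^0$.

Second, we express the quadratic term $Q=Q_0$ of the map $f$ of
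Lemma~\ref{lem:reduction} through the excess demand $\zeta$ of
$\omega^0=(\alpha^0,z^0)$. Let $K=\Ker D\zeta(p^0)$ and $K'=\Ker D\zeta(p^0)^T$. The
forms
\[
v\longmapsto\tfrac12\,y\cdot D^2\zeta(p^0)(v,v),\qquad v\in K,\ y\in K',
\]
define a quadratic map $\widetilde Q$ from $K$ to the dual of $K'$. Along
$\gamma(s)=(p(s),w(s))$ we have $w(s)=\alpha^0p(s)+z^0+C^{-1}(f(s),0)$ and $\Phi=0$.
Hence
\[
0=\zeta(p(s))+\Delta C^{-1}(Q(s),0)+O(|s|^3).
\]
Pair this identity with $y\in K'$, and identify $\R^k$ with $K$ by $Dp(0)$. We find
that the components of $\widetilde Q$ are linear combinations of those of $Q$.

Third, we add $\lambda\,c(x-x_M^0)$ to $u_M$, where $c$ is a cubic form. This changes
neither the equilibrium $(p^0,\omega^0)$ nor $D\zeta(p^0)$. Let $\hat S$ be the full
$L\times L$ Slutsky matrix of consumer $M$, which is symmetric with kernel $\R P^0$,
and write $Du_M(x_M^0)=\mu P^0$. Let $\xi:\R^q\to\R^L$ be the derivative at $p^0$ of
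$p\mapsto x_M(p,P\cdot\omega^0_M)$. The upper left block of the inverse bordered
Hessian is $\hat S/\mu$. The first-order conditions therefore show that this
consumer's demand at $p^0+v$ changes by
\[
-\frac\lambda\mu\,\hat S\,Dc(\xi v)+O(|v|^3).
\]
The map $y\mapsto\hat S(y,0)$ is injective on $\R^q$. So is $\xi$: we have
$\xi v=\hat S(v,0)+(P^0\cdot\xi v)\,\hat m_M$, so $\xi v=0$ implies $v=0$. Choose
linear forms $\phi_1,\ldots,\phi_k$ on $\R^L$ that are independent on each of the two
$k$-dimensional spaces $\xi(K)$ and $\hat S(K'\times\{0\})$, and take
$c=\sum_l\phi_l^3$. Then $\widetilde Q$ is replaced by $\widetilde Q+\lambda R$, where
\[
y\cdot R(v)=-\frac3\mu\sum_{l=1}^k\phi_l\bigl(\hat S(y,0)\bigr)\,\phi_l(\xi v)^2 .
\]
In suitable bases, $R(v)=(v_1^2,\ldots,v_k^2)$. This map has two properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it has no nonzero complex zero;
\item on a certain subspace $V$ of dimension $j$, its components span all quadratic
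forms.
\end{enumerate}
For (ii), embed $\R^j$ in $\R^k$ by a linear map whose components include all the
coordinates of $\R^j$ and all their pairwise sums. Each property follows from the
nonvanishing of a homogeneous polynomial in the coefficients that is nonzero at $R$:
the resultant for (i), and a minor for (ii). Hence both hold for
$\widetilde Q+\lambda R$ for all but finitely many $\lambda$. Choose such a $\lambda$
as small as we wish. By the second step, the map $Q$ of the perturbed profile has
both properties as well.

Finally, we count. Suppose that $Q$ sends a subspace of codimension $a$ into a
subspace of dimension $d$, with $a+d<k$. Since $d$ quadratic forms in $k-a>d$
variables have a common nonzero complex zero, this contradicts (i). Thus
$\sigma(Q)=k$, and Lemma~\ref{lem:counting} gives $N(Q)\geq2^{k/17}/(2\sqrt k)$. By
(ii), we may choose coordinates in which $V=\{v_{j+1}=\cdots=v_k=0\}$ and
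$v^TQ_av=v_a^2$ on $V$ for $a\leq j$. The system
\[
v^TQ_av=1\quad(a\leq j),\qquad v_a=\varepsilon\,v^TQ_av\quad(a>j)
\]
has $2^j$ nondegenerate solutions for $\varepsilon=0$, and hence for small
$\varepsilon\neq0$. So $N(Q)\geq2^j$. The last assertion of
Theorem~\ref{thm:affine} and Lemma~\ref{lem:reduction} now give an economy with at
least $N(Q)$ regular equilibria.
\end{proof}

For $L=M$, the bound of \cite{GhiglinoTvede1997} is $2k+1$. The second term in
\eqref{eq:generic} exceeds it for all $k\geq21$, and the first term dominates for
large $k$. No bound that grows faster than exponentially can hold in
Theorem~\ref{thm:main} or in Corollary~\ref{cor:curvature}.

\begin{proposition}\label{prop:upper}
For every $k\geq1$ there is a profile with $L=M=k+1$ for which $E(r)$ has curvature
rank $k$ everywhere and every economy in $\Omega(r)$ has at most $2^k$ equilibria.
\end{proposition}

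\begin{proof}
Let $r=(1,\ldots,1)$. For $i\leq k$, give consumer $i$ Cobb--Douglas preferences on
$\R^L_{++}$, with budget share $2/(k+2)$ for commodity $i$ and $1/(k+2)$ for each
other commodity. The matrix $(\beta_{il})_{i,l\leq k}$ of these shares is invertible.
Give the last consumer the utility function
\[
u_M(x)=x_L-\tfrac12\sum_{l=1}^k(1-x_l)^2\qquad\text{on }(-\infty,1)^k\times\R .
\]
Then $m_M=0$ and $m_i=(\beta_{il}/p_l)_{l\leq k}$, so the curvature rank is $k$. The
last consumer demands $1-p_l$ units of commodity $l\leq k$, and $B(r)$ is given by
\[
\sum_{i=1}^k\beta_{il}w_i=p_l^2\qquad(l=1,\ldots,k),\qquad p\gg0,\quad w\gg0 .
\]
It contains a point with $p=(1,\ldots,1)$. Substituting $w=\alpha p+z$, we see that
the equilibrium prices of any economy solve a system $p_l^2=(Ap+c)_l$,
$l=1,\ldots,k$. This system has no complex solution at infinity. Its solution set is
therefore finite, and by B\'ezout's theorem it has at most $2^k$ points.
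\end{proof}

\begin{remark}
A local upper bound holds also under the usual boundary conditions. At the
equilibrium constructed in the proof of Theorem~\ref{thm:generic}, the quadratic term
of $f$ has no nonzero complex zero, so the local algebra of $f$ has dimension $2^k$
\cite[\S12]{ArnoldGuseinZadeVarchenko1985}. This is also the local algebra of the
projection $E(r)\to\Omega(r)$. Hence nearby economies have at most $2^k$ equilibria
near $p^0$ \cite[Chapter VII, \S2]{GolubitskyGuillemin1973}. The largest number of
equilibria into which this equilibrium splits under redistribution thus lies between
$2^{k/17}/(2\sqrt k)$ and $2^k$. The best base of the exponential remains open.
\end{remark}

\end{document}
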